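# A short proof of the Hambleton–Kreck theorem on self-equivalences of 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton and Kreck computed the group of homotopy self-equivalences of a closed oriented 4-manifold whose fundamental group has odd order. We give a short proof that uses no bordism, surgery or spectral sequences. One argument covers smooth and topological manifolds, spin or not. We then deduce their description of the group of h-cobordisms by classical surgery.

## 1. The theorem

Let $M$ be a closed, connected, oriented, smooth or topological 4-manifold with base point $x_0$. Assume that $\pi=\pi_1M$ is finite of odd order. Let $\operatorname{Aut}_\bullet(M)$ be the group of based homotopy classes of orientation-preserving self-equivalences. Let $c\colon M\to B$ be the Postnikov 2-type, and let $\operatorname{Aut}_\bullet(B)$ be its group of based self-equivalences. Put

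$$K=\ker\big(w_2\colon H_2(M;\mathbb Z/2)\to\mathbb Z/2\big),$$

$$\mathcal G=\{\phi\in \operatorname{Aut}_\bullet(B):\phi\text{ preserves the intersection form on }\pi_2M\}.$$

The group $\mathcal G$ acts on $K\subset H_2(B;\mathbb Z/2)$. Passing to 2-types gives a homomorphism $\Phi\colon \operatorname{Aut}_\bullet(M)\to\mathcal G$.

**Theorem A** (Hambleton–Kreck [HK04, HK09]). *The map $\Phi$ is split surjective with kernel $K$, and*

$$\operatorname{Aut}_\bullet(M)\cong K\rtimes\mathcal G,$$

*where $\mathcal G$ acts on $K$ through its action on homology.*

In [HK04] the theorem is printed with the isometry group of the quadratic 2-type in place of $\mathcal G$. The erratum [HK09] corrects this, using Møller's description of $\operatorname{Aut}_\bullet(B)$. That description gives an exact sequence

$$0\to H^2(\pi;\pi_2M)\to\mathcal G\to\operatorname{Isom}[\pi_1,\pi_2,k_M,s_M]\to1 .$$

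So Theorem A gives the printed formula whenever $H^2(\pi;\pi_2M)=0$. Section 7 shows that the correction is needed in general.

### Previous proofs

The simply connected case is due to Cochran and Habegger [CH]; see also Baues [Bs]. For nontrivial $\pi$, the only proof I know is that of [HK04]. It constructs a braid of exact sequences of bordism groups, in a spin and a twisted version. It evaluates the braid using the Atiyah–Hirzebruch, James and Serre spectral sequences, modified surgery, and earlier computations of Whitehead's $\Gamma$-functor.

Hambleton and Sözer [HS] recently derived the braid from a highly cartesian square, and Pamuk [P] extended it to higher dimensions. The braid exists for every fundamental group. We neither use nor reprove it.

### What is new

The new contribution is the proof, which has three steps.

1. A mapping cone in the symmetric square of $C_*(\widetilde M)$ shows that $\pi_3M$ has zero Tate cohomology. It follows that $\Phi$ is onto (§3).
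2. Every element of $\ker\Phi$ is then a pinch map. One explicit homotopy gives $|\ker\Phi|\le|K|$ (§4).
3. The action on a homotopy group of a Thom space gives a crossed homomorphism $\operatorname{Aut}_\bullet(M)\to K$ that maps $\ker\Phi$ onto $K$. This gives both the reverse inequality and the splitting (§5).

We use no result of [HK04], and we do not assume the simply connected case.

Several ideas are borrowed. The vanishing in Step 1 is known from work of Bauer [Br], Hambleton–Kreck and Teichner (see [HK04, §4]), though the proof here appears to be new. The lifting argument that follows it is modelled on [HK88]. Pinch maps and their detection by normal invariants go back to Novikov, Wall and [CH]. For simply connected complexes, relations like the one in Step 2 go back to Barcus and Barratt [BB]. Our crossed homomorphism plays the role of the bordism-valued map $\alpha$ of [HK04].

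## 2. Notation and classical facts

Maps and homotopies are based unless we say otherwise. The manifold $M$ has the homotopy type of a 4-dimensional CW complex [W1], and we use such a model for cellular arguments. We regard $c$ as an inclusion, so that $(B,M)$ is 3-connected.

Let $q\colon N\to M$ be the universal cover and put $A=\pi_2M=H_2N$. Then $N\simeq V\cup e^4$, where $V$ is a wedge of 2-spheres indexed by a basis of $A$. If $A=0$, then $|\pi|\,\chi(M)=2$, so $\pi=1$ and $M\simeq S^4$. Theorem A is trivial in that case, so in proving it we assume $A\ne0$.

**The group $K$.** Let $w\colon A\to\mathbb Z/2$ be evaluation of $w_2(N)$, so that $w(a)\equiv a\cdot a$. Put $A_0=\ker w$. Write $\bar a$ for the image of $a\in A$ in $H_2(M;\mathbb Z/2)$. Since $|\pi|$ is odd, taking coinvariants is exact on $\mathbb F_2\pi$-modules. Hence $a\mapsto\bar a$ induces isomorphisms

$$(A/2A)_\pi\cong H_2(M;\mathbb Z/2),\qquad (A_0/2A)_\pi\cong K. \tag{1}$$

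**The module $\pi_3M$.** The cover $\widetilde B=K(A,2)$ is a product of copies of $\mathbb{CP}^\infty$. Its diagonal identifies $H_4\widetilde B$ with the group $\Gamma\subset A\otimes A$ of symmetric tensors.

The tensor $s=\tilde c_*[N]\in\Gamma$ is the cup product form of $N$. It is unimodular. Thus $s\neq0$, and an automorphism of $A$ fixes $s$ exactly when it preserves the intersection form. The Hurewicz theorem and $H_3N=0$ give isomorphisms of $\pi$-modules

$$\pi_3M\cong\pi_4(B,M)\cong H_4(\widetilde B,N)\cong\Gamma/\mathbb Zs. \tag{2}$$

**Spheres.** Write $\eta$ for the Hopf map and its suspensions. We use the following facts [Hi, T].

- **(S1)** In any space, $y\mapsto y\eta$ is additive on $\pi_3$, and $2(y\eta)=0$. For $a,b\in\pi_2$ we have $(a+b)\eta=a\eta+b\eta\pm[a,b]$ and $(2a)\eta=4(a\eta)$.
- **(S2)** For $a,b\in\pi_2$ we have $[a,a\eta]=0$ and, with suitable signs, $[a,b]\eta=\pm[b,a\eta]\pm[a,[a,b]]$. The second identity is the Barcus–Barratt formula [BB, §7] in $\pi_4(S^2\vee S^2)$.
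- **(S3)** The group $\pi_4V$ is generated by elements $a\eta^2$, $[a,b]\eta$ and $[a,[b,b']]$, with $a,b,b'\in\pi_2V$.
- **(S4)** The first two stable stems have order 2 and are generated by $\eta$ and $\eta^2$. Stably, $\eta^3\ne0$.

## 3. The module $\pi_3M$ and the image of $\Phi$

**Lemma 1.** *The Tate cohomology $\widehat H^*(\pi;\pi_3M)$ vanishes.*

*Proof.* Put $R=\mathbb Z[\frac12]$. Tate cohomology is killed by the odd number $|\pi|$, so it suffices to treat $\pi_3M\otimes R$.

Let $C=C_*(N;R)$ be the cellular chain complex, a bounded complex of free $R\pi$-modules. Its homology is $Re\oplus A_R\oplus R\mu$, in degrees $0,2,4$. Here $e$ is the class of a point and $\mu\in C_4$ is the fundamental cycle, which is $\pi$-invariant.

The complex $C\otimes_R C$ with the diagonal action is also free. Let $\tau$ be its graded flip, and write $x*y=(1+\tau)(x\otimes y)$. The subcomplex $S$ fixed by $\tau$ is a direct summand, so it consists of projective modules.

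Let $\Delta\colon C\to C\otimes C$ be an equivariant diagonal approximation. Define equivariant chain maps $C\to S$, of degrees 0 and 4, by

$$\alpha(x)=\tfrac12(1+\tau)\Delta x,\qquad \beta(x)=\mu*x .$$

By the Künneth theorem, $H_*S$ and the induced maps are as follows, where $a\in A_R$.

| degree | 0 | 2 | 4 | 6 | 8 |
|---|---|---|---|---|---|
| $H_*S$ | $R\,(e*e)$ | $e*A_R$ | $R\,(e*\mu)\oplus\Gamma_R$ | $\mu*A_R$ | $R\,(\mu*\mu)$ |
| $\alpha$ | $e\mapsto\frac12 e*e$ | $a\mapsto e*a$ | $\mu\mapsto e*\mu+s$ | | |
| $\beta$ | | | $e\mapsto e*\mu$ | $a\mapsto\mu*a$ | $\mu\mapsto\mu*\mu$ |

So $(\alpha,\beta)\colon C\oplus\Sigma^4C\to S$ is injective on homology, with cokernel $\Gamma_R/Rs$ in degree 4. By (2), its mapping cone is a bounded complex of projective $R\pi$-modules whose only homology is $\pi_3M\otimes R$.

Projective $R\pi$-modules have zero Tate cohomology. If two terms of a short exact sequence have zero Tate cohomology, so does the third. Working inwards from both ends of the cone, we get vanishing for its 4-cycles and its 4-boundaries, and hence for their quotient. ∎

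Let $L$ be $\pi_3M$, with the action possibly twisted by an automorphism of $\pi$. Then

$$H^3(M;L)=0,\qquad q^*\colon H^4(M;L)\to H^4(N;L)\ \text{ is injective.} \tag{3}$$

Indeed, Poincaré duality identifies the first group with $H_1(\pi;L)=\widehat H^{-2}(\pi;L)$. It identifies $q^*$ with the norm map $L_\pi\to L$, whose kernel is $\widehat H^{-1}(\pi;L)$.

**Proposition 2.** *The map $\Phi$ is surjective.*

*Proof.* Let $\phi\in\mathcal G$. The only obstruction to deforming $\phi c\colon M\to B$ into $M$ is a class $o\in H^4(M;\pi_4(B,M))$, with coefficients twisted by $\phi$.

The value of $q^*o$ on $[N]$ is the image of $\tilde\phi_*\tilde c_*[N]=s$ in $H_4(\widetilde B,N)=\Gamma/\mathbb Zs$. This is zero, so $o=0$ by (3).

We obtain $f\colon M\to M$ with $cf\simeq\phi c$. It is an isomorphism on $\pi_1$ and $\pi_2$. Also $(\deg\tilde f)\,s=\tilde\phi_*s=s$, so its lift $\tilde f$ has degree one. Thus $\tilde f$ is a homology isomorphism, and $f\in\operatorname{Aut}_\bullet(M)$ by Whitehead's theorem. ∎

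It follows that $\mathcal G$ is also the stabilizer of $c_*[M]\in H_4B$. One inclusion is Proposition 2. The other holds because the transfer of $c_*[M]$ is $s$.

## 4. An upper bound for the kernel

Fix a coordinate ball $D\subset M\setminus\{x_0\}$ and a path from $x_0$ to $D$. Put $M_0=M\setminus\operatorname{int}D$. The group $\pi_4M$ acts on $[M,M]$ by altering maps on $D$. Altering the identity by $z$ gives the *pinch map*

$$p_z\colon M\longrightarrow M\vee S^4\xrightarrow{\ 1\vee z\ }M .$$

By homotopy extension, any map that is homotopic to the identity on $M_0$ is homotopic to some $p_z$.

Let $J\subset\pi_4M$ be the stabilizer of the identity. Then $p_z\simeq p_{z'}$ if and only if $z-z'\in J$. Sliding $D$ around a loop that misses $x_0$ shows that

$$gz-z\in J\qquad(g\in\pi,\ z\in\pi_4M). \tag{4}$$

**Lemma 3.** *For $a\in A$ and $y\in\pi_3M$, the element $[a,y]+w(a)\,y\eta$ lies in $J$.*

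*Proof.* Put $X=(M\setminus\{x_0\})\times(0,1)$. To show that an element $z$ lies in $J$, it suffices to find a point $v\in X$ and a map $H\colon (M\times I)\setminus\{v\}\to M$ such that:

- $H$ is the projection outside a compact subset of $X$;
- on a small sphere around $v$, the map $H$ is freely homotopic to $\pm z$.

To see this, move $v$ into the interior of $D\times I$ by a compactly supported homeomorphism of $X$. Then $H|_{M_0\times I}$ is a self-homotopy of the inclusion. The obstruction to extending it to a self-homotopy of the identity is $H|_{\partial(D\times I)}=\pm gz$, for some $g\in\pi$. Altering one end on $D$ cancels this obstruction. So $gz\in J$, and $z\in J$ by (4).

We now construct $H$. The 5-manifold $X$ is smoothable, since its only smoothing obstruction lies in $H^4(X;\mathbb Z/2)=0$ [KS]. By general position, $a$ is represented by a smoothly embedded sphere $S^2\subset X$. Its normal bundle $\nu$ has rank 3, and $w_2(\nu)=w(a)$. Deform the projection $M\times I\to M$ near the sphere so that it is constant on each fibre of a closed tubular neighbourhood $D(\nu)$.

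Collapse the boundary of each fibre of $D(\nu)$ to a point. The result is an $S^3$-bundle $E$ over $S^2$ with a section at infinity. That section and one fibre give a cell structure

$$E=(S^2\vee S^3)\cup_\omega e^5,\qquad \omega\in\pi_4(S^2\vee S^3)=\pi_4S^2\oplus\pi_4S^3\oplus\mathbb Z[\iota_2,\iota_3].$$

The first coordinate of $\omega$ is zero, because $E$ retracts to $S^2$. The second is $w(a)\eta$, because $Sq^2$ on the Thom class of $E/S^2$ detects $w_2(\nu)$. The third is $\pm1$, by Poincaré duality in $E$.

Let $v$ be the centre of the 5-cell. On $D(\nu)\setminus\{v\}$, define $H$ as the composite

$$D(\nu)\setminus\{v\}\to E\setminus\{v\}\xrightarrow{\text{ retract }}S^2\vee S^3\xrightarrow{\ a\vee y\ }M .$$

Here $a$ is represented by the projection of the embedded sphere. On $\partial D(\nu)$ this agrees with the deformed projection, and we use the latter everywhere else. Around $v$, the map $H$ represents $(a\vee y)\omega=\pm([a,y]+w(a)y\eta)$. ∎

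Write $t(a)=a\eta^2\in\pi_4M$ for $a\in A$.

**Proposition 4.** *Every element of $\ker\Phi$ is $p_{t(a)}$ for some $a\in A_0$. For such $a$, the class of $p_{t(a)}$ depends only on $\bar a\in K$. In particular, $|\ker\Phi|\le|K|$.*

*Proof.* Let $f\in\ker\Phi$. Then $f$ and the identity are two lifts of $c$ through $M\to B$, whose homotopy fibre is 2-connected. Their primary difference lies in $H^3(M;\pi_3M)$, which is zero by (3). Over $M_0$ there are no further obstructions, since $H^i(M_0;-)=0$ for $i\ge4$. Hence $f\simeq p_z$ for some $z\in\pi_4M=\pi_4N$.

Since $f$ has degree one, $z$ maps to zero in $H_4N\cong\pi_4(N,V)$. So $z$ comes from $\pi_4V$.

We now compute modulo $J$. By (S1),

$$[a,b]\eta=t(a+b)-t(a)-t(b). \tag{5}$$

Lemma 3 gives $[a,[b,b']]\equiv w(a)[b,b']\eta$. So by (S3) and (5), $z$ is congruent to a sum of elements $t(a)$. These satisfy three relations.

- If $w(a)=1$, then $t(a)\equiv[a,a\eta]=0$, by Lemma 3 and (S2).
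- If $a,b\in A_0$, then $[a,b]\eta=\pm[b,a\eta]\pm[a,[a,b]]\equiv0$, again by (S2) and Lemma 3. So $t(a+b)\equiv t(a)+t(b)$.
- For all $a\in A$ and $g\in\pi$, we have $t(2a)=0$ by (S1) and $t(ga)\equiv t(a)$ by (4).

The first two show that $z\equiv t(a)$ for some $a\in A_0$. The last two show that $t\colon A_0\to\pi_4M/J$ factors through $(A_0/2A)_\pi$, which is $K$ by (1). ∎

## 5. A crossed homomorphism

For $a\in A_0$, the map $p_{t(a)}$ has degree one. It satisfies $c\,p_{t(a)}\simeq c$ because $\pi_4B=0$. It is therefore a homotopy equivalence, and it lies in $\ker\Phi$.

**Proposition 5.** *There is a function $\theta\colon\operatorname{Aut}_\bullet(M)\to K$ such that*

$$\theta(ff')=\theta(f)+f_*\theta(f'),\qquad \theta(p_{t(a)})=\bar a\quad(a\in A_0).$$

*Proof.* **Construction.** Choose an oriented vector bundle $\xi$ over $N$, of large rank $k$, with $w_2(\xi)=w_2(N)$. A stabilized complex line bundle will do.

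Recall that $N\simeq V\cup e^4$ and that $\pi_iSO=\mathbb Z/2,\,0,\,\mathbb Z,\,0$ for $i=1,\dots,4$. So stable bundles over $N$ are classified by $w_2$ and $p_1$, and every oriented automorphism of $\xi$ is homotopic to the identity. Each $h\in\operatorname{Aut}_\bullet(N)$ fixes $w_2(N)$ and acts trivially on $H^4N$. It is therefore covered by an oriented bundle map $\xi\to\xi$, unique up to homotopy.

Let $T=\operatorname{Th}(\xi)/S^k$ be the Thom space modulo the fibre over the base point. By the previous paragraph, $\operatorname{Aut}_\bullet(N)$ acts on $\pi_*T$.

Up to homotopy, $T$ is a wedge of $(k+2)$-spheres with one $(k+4)$-cell attached. The attaching map is detected by $Sq^2$. If $u$ is the Thom class and $x\in H^2(N;\mathbb Z/2)$, Wu's formula gives

$$Sq^2(xu)=(x^2+xw_2)u=0 .$$

So the attaching map is null. We obtain an equivariant exact sequence

$$0\to A/2A\xrightarrow{\ j\ }\pi_{k+4}T\xrightarrow{\ \deg\ }\mathbb Z\to0,\qquad j(a)=\hat a\eta^2,$$

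where $a\mapsto\hat a$ is the isomorphism $A\cong H_{k+2}T\cong\pi_{k+2}T$. Fix $\rho\in\pi_{k+4}T$ of degree one, and define $\Theta(h)\in A/2A$ by

$$h_*\rho-\rho=j\,\Theta(h).$$

Then $\Theta(hh')=\Theta(h)+h_*\Theta(h')$. For $f\in\operatorname{Aut}_\bullet(M)$ with based lift $\tilde f$, put

$$\theta(f)=q_*\Theta(\tilde f)\in H_2(M;\mathbb Z/2).$$

This satisfies the first formula.

**The values lie in $K$.** Let $\delta\colon T\to S^{k+1}$ be the connecting map of the cofibration $S^k\to\operatorname{Th}(\xi)\to T$. Since $Sq^2u=w_2u$, we have $\delta_*\hat a=w(a)\eta$. Our bundle maps have degree one on $S^k$, so $\delta_*h_*=\delta_*$. Hence

$$0=\delta_*(h_*\rho-\rho)=w(\Theta(h))\,\eta^3 .$$

As $\eta^3\ne0$, we get $w(\Theta(h))=0$. Thus $\theta$ takes values in $K$.

**The value on a pinch map.** Let $a\in A_0$. The lift $h$ of $p_{t(a)}$ is the pinch map of $N$ associated with $\sum_{g\in\pi}(ga)\eta^2$. It factors as

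$$N\longrightarrow N\vee S^4\xrightarrow{\ 1\vee\sum_g\iota_g\eta^2\ }N\vee\bigvee_{g\in\pi}S^2\xrightarrow{\ 1\vee(ga)_g\ }N ,$$

where $\iota_g$ is the inclusion of the $g$-th sphere.

Extend $\xi$ trivially over the added spheres. The first two maps are covered by bundle maps, since they commute up to homotopy with the collapses onto $N$. So is the third, since $w(ga)=0$ makes $(ga)^*\xi$ trivial. On Thom spaces modulo the base fibre we get

$$T\longrightarrow T\vee S^{k+4}\xrightarrow{\ 1\vee\sum_g\iota_g\eta^2\ }T\vee\bigvee_{g\in\pi}S^{k+2}\xrightarrow{\ 1\vee(\widehat{ga})_g\ }T .$$

The first map is homotopic to the identity after projection to $T$, and it has degree one onto $S^{k+4}$. So it sends $\rho$ to $\rho+\iota_{k+4}$. Therefore $h_*\rho=\rho+j(\sum_g ga)$, and

$$\theta(p_{t(a)})=|\pi|\,\bar a=\bar a .\qquad ∎$$

**Proof of Theorem A.** By the first formula of Proposition 5, the map

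$$(\theta,\Phi)\colon\operatorname{Aut}_\bullet(M)\to K\rtimes\mathcal G$$

is a homomorphism. By the second, $\theta$ maps $\ker\Phi$ onto the finite group $K$. By Proposition 4 it does so bijectively. Since $\Phi$ is onto by Proposition 2, the map $(\theta,\Phi)$ is an isomorphism. ∎

## 6. Application: the group of h-cobordisms

The proof of Theorem A is complete. We now deduce the companion theorem of [HK04].

Work in the category $\mathrm{CAT}$ of $M$, smooth or topological. Let $\mathcal H(M)$ be the group of oriented h-cobordisms from $M$ to $M$, up to h-cobordism rel boundary. Each carries a homotopy class of paths joining the two base points; this is needed to define $\mathcal H(M)\to\operatorname{Aut}_\bullet(M)$. Let $\mathcal S=\mathcal S^h(M\times I,\partial)$ be the structure group.

**Theorem B** ([HK04, HK09, HKa]). *The group $\mathcal S$ is abelian, and there are exact sequences*

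$$1\to\mathcal S\to\mathcal H(M)\to\mathcal G\to1,\qquad 0\to L^h_6(\mathbb Z\pi)/L_6(\mathbb Z)\to\mathcal S\to H_1M\to0 .$$

We use classical surgery [W2, KS, FQ] and two results for groups of odd order [Ba1, Ba2, W3]:

- $L_5^h(\mathbb Z\pi)=0$;
- the kernel of the multisignature on $L^s_6(\mathbb Z\pi)$ is $L_6(\mathbb Z)=\mathbb Z/2$.

Recall also that $\pi_i(G/\mathrm{CAT})=0,\,\mathbb Z/2,\,0,\,\mathbb Z,\,0$ for $i=1,\dots,5$.

*Proof.* By the definitions, $\mathcal S\to\mathcal H(M)\to\operatorname{Aut}_\bullet(M)$ is exact.

**Step 1: the image of $\mathcal H(M)$.** In §5, take $\xi$ to be the normal bundle of $N$ and $\rho$ its collapse class. That construction works equally well for topological bundles. Indeed $\pi_2\mathrm{TOP}=\pi_4\mathrm{TOP}=0$, and $\pi_4B\mathrm{TOP}$ is detected by rational $p_1$ and the Kirby–Siebenmann class.

The normal invariant of $h\in\operatorname{Aut}_\bullet(N)$ vanishes exactly when the bundle map over $h$ fixes the collapse class in $\pi_{k+4}\operatorname{Th}(\xi)$. This group injects into $\pi_{k+4}T$, since the fourth stable stem is zero. So the normal invariant vanishes exactly when $\Theta(h)=0$.

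In particular, $\Theta$ vanishes on deck transformations. (On $N$, free and based homotopy classes agree.) For each deck transformation $g$ we have $g\tilde f=\tilde fg'$ for another one $g'$. Hence $\Theta(\tilde f)$ is $\pi$-invariant. Since $q_*$ is injective on the invariants of $A/2A$, we have $\theta(f)=0$ if and only if $\Theta(\tilde f)=0$.

The map $[M,G/\mathrm{CAT}]\to[N,G/\mathrm{CAT}]$ is injective by obstruction theory. Indeed $q^*$ is injective on $H^2(-;\mathbb Z/2)$ and $H^4(-;\mathbb Z)$, and $H^1(N;\mathbb Z/2)=0$.

So $\theta(f)=0$ exactly when $f$ has trivial normal invariant. As $L_5^h(\mathbb Z\pi)=0$, this holds exactly when $f$ is induced by an h-cobordism. By the proof of Theorem A, the subgroup $\theta^{-1}(0)$ maps isomorphically onto $\mathcal G$. Thus $\mathcal S\to\mathcal H(M)\to\mathcal G\to1$ is exact.

**Step 2: normal invariants of $M\times I$.** Since $H^1(M;\mathbb Z/2)=0$, the normal invariants rel boundary form the group $H^4(M\times I,\partial)\cong H_1M$. The class of a loop $\gamma$ is realized by summing with $S^1\times Q$ along $\gamma$. Here $Q\to S^4$ generates $\pi_4(G/\mathrm{CAT})$, so $Q$ has signature 8 or 16.

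An element of $\ker(\mathcal S\to\mathcal H(M))$ is represented by a self-equivalence $F$ of $M\times I$ that fixes the boundary and the path class of $x_0\times I$. Let $\gamma$ be its normal invariant, and glue the two ends together. The maps $M\times S^1\to B\pi$ given by $F$ and by the identity agree on $\pi_1$, so they are homotopic. Hence $[S^1,\gamma]\times[Q]=0$ in the oriented bordism group $\Omega_5(B\pi)$.

For each cyclic quotient $Z$ of $\pi$, the map $H_1Z\otimes\Omega_4\to\Omega_5(BZ)$ is injective. This is because the only Atiyah–Hirzebruch differential that could hit this term starts at $H_6Z=0$. Since $|Z|$ is odd, $\gamma$ vanishes in every such $Z$. Thus $\gamma=0$ in $H_1M$.

**Step 3: the action of $L_6$.** Let $Y^6$ be any normal bordism rel boundary from the identity to $F$. The map $F$ is simple, since it is the identity on $M\times0$. So $Y$ has a surgery obstruction $x\in L^s_6(\mathbb Z\pi)$.

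Cap off $\partial Y=M\times S^1$ with $M\times D^2$. As $H_3N=0$, the multisignature of $x$ is that of the resulting closed manifold over $B\pi$. The latter is a bordism invariant with values in a torsion-free group, and $\Omega_6(B\pi)$ is torsion. So it vanishes, and $x\in L_6(\mathbb Z)$.

The group $L_6(\mathbb Z)$ acts trivially on $\mathcal S$, because its generator is realized by the closed Kervaire problem $S^3\times S^3\to S^6$. Hence $F$ is trivial in $\mathcal S$. This completes the first sequence.

Taking $F$ to be the identity shows that $\ker(L_6^h(\mathbb Z\pi)\to\mathcal S)$ is exactly $L_6(\mathbb Z)$. The surgery exact sequence now gives the second sequence.

Finally, the topological structure group is abelian, since it is a homotopy group of a spectrum [R, §18]. The smooth one is isomorphic to it by the five lemma, since the comparison map on $H_1M$ is multiplication by 2. ∎

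## 7. Why the corrected statement is needed

This remark is not used above. Consider the spectral sequence $H^i(\pi;H^jN)\Rightarrow H^{i+j}M$, in which $H^2N\cong A$.

Since $H^4M\to H^4N$ is injective, $E_\infty^{2,2}=0$. So $d_3\colon H^2(\pi;A)\to H^5(\pi;\mathbb Z)$ is injective. Since $H^5M=0$, its cokernel is a quotient of a subgroup of $H^4N=\mathbb Z$. Thus $H^2(\pi;A)$ is a subgroup of $H^5(\pi;\mathbb Z)$ with cyclic quotient.

For cyclic $\pi$ it vanishes, and $\mathcal G=\operatorname{Isom}[\pi_1,\pi_2,k_M,s_M]$. For $\pi=(\mathbb Z/3)^2$ we have $H^5(\pi;\mathbb Z)\cong(\mathbb Z/3)^2$, so $H^2(\pi;A)\ne0$. For every $M$ with this fundamental group, the kernel of $\operatorname{Aut}_\bullet(M)\to\operatorname{Isom}[\pi_1,\pi_2,k_M,s_M]$ has order divisible by 3, so it is not $K$.
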